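\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Assumption}{Assumption}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}

\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Med}{Med}
\DeclareMathOperator{\Bin}{Bin}

\title{On the minimax rate of robust mean estimation in Mahalanobis norm\\ and the optimality of the Student likelihood}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of a mean vector in $\bR^d$ in the norm $\norm{\Sigma^{-1/2}\cdot}_2$, when the covariance matrix $\Sigma$ is unknown, nothing is assumed beyond its existence, and an adversary replaces $m$ of the $N$ observations. Let $m_\delta=m+\log(1/\delta)/\log(d+1)$. We prove that the minimax error at confidence $1-\delta$ is of order $\sqrt{d(1+m_\delta)/N}$ whenever this quantity is below a constant, and that it is at least a constant otherwise. This is the rate that remains when the quantile condition of Depersin and Lecu\'e is dropped, and it closes the $\sqrt{\log d}$ gap left by Chen and Cherapanamjeri. It is attained by the maximum likelihood estimator of a multivariate Student model, in a version that is affine equivariant, defined for all data and computable in polynomial time. We also find the sharp constant: in high dimension, and in fixed dimension when contamination dominates, the minimax error is asymptotically $\sqrt{\alpha/(1-\alpha)}$ with $\alpha=(d+1)m_\delta/N<1$. A hybrid with the Stahel-Donoho median of means is minimax in general and subgaussian under the quantile condition.
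\end{abstract}

\section{Introduction}

The empirical mean is a poor estimator when the data are heavy-tailed or partly corrupted, and much is now known about how to replace it. In dimension one, two moments suffice to estimate a mean with Gaussian-type deviations \cite{Catoni}. The same is true in $\bR^d$ for the Euclidean norm \cite{LM19}, also in the presence of outliers \cite{LM21}, and the optimal rate can be reached in polynomial time \cite{Hopkins,DKP}.

The Euclidean norm depends on the choice of coordinates. Depersin and Lecu\'e \cite{DL} argued for the Mahalanobis norm $\norm{\Sigma^{-1/2}\cdot}_2$, whose balls are the confidence ellipsoids of the Gaussian model. The difficulty is that this norm is unknown to the statistician. We work in their model.

\begin{Assumption}[$L_2$ inliers and $m$ adversarial outliers]\label{ass:model}
The vectors $\tilde X_1,\dots,\tilde X_N\in\bR^d$ are independent, with a common mean $\mu$ and a common invertible covariance matrix $\Sigma$. After seeing them, an adversary chooses a set $\cO\subset[N]$ with $|\cO|\le m$. We observe $X_1,\dots,X_N$, where $X_i=\tilde X_i$ for $i\in\cI=[N]\setminus\cO$ and $X_i$ is arbitrary for $i\in\cO$.
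\end{Assumption}

The \emph{minimax radius} $R^*=R^*(N,d,m,\delta)$ is the infimum of the numbers $r$ for which some estimator $\hat\mu$, possibly randomized, satisfies
\[
\bP\big[\norm{\Sigma^{-1/2}(\hat\mu-\mu)}_2\le r\big]\ge 1-\delta
\]
for all laws and all adversaries allowed by Assumption~\ref{ass:model}.

The main $L_2$ result of \cite{DL}, their Theorem~2, shows that a median-of-means version of the Stahel-Donoho median achieves the subgaussian rate $\sqrt{(d+m+\log(1/\delta))/N}$. It requires an extra condition, their Assumption~3, which keeps the quartiles of the standardized block means away from their median in every direction. Other results on covariance-aware or direction-dependent estimation also ask for more than two moments, see for instance \cite{LMdir,DHPT}. Chen and Cherapanamjeri \cite{CC} showed that some such condition is necessary for the subgaussian rate. They obtained the best bounds that we know of without one:
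\begin{equation}\label{eq:CC}
\sqrt{\frac{d\log(1/\delta)}{N\log d}}+\sqrt{\frac{dm}{N}}\ \lesssim\ R^*\ \lesssim\ \sqrt{\frac{d\log(1/\delta)}{N}}+\sqrt{\frac{dm}{N}},
\end{equation}
for $N\gtrsim d\log(1/\delta)$ and $m\le N/(6d)$. Their lower bounds are for $d>3$ and $\log(1/\delta)\gtrsim\log d$. They also showed that the error is unbounded beyond a proportion $1/(d+1)$ of outliers. Their estimator is the barycenter of an intersection of slabs indexed by all directions and all large subsets, and we know of no efficient algorithm for it. Three questions remain: which side of \eqref{eq:CC} is right, what happens up to the proportion $1/(d+1)$, and whether any of this can be done in polynomial time.

We answer them with a single estimator. Throughout the paper,
\[
D=d+1\qquad\text{and}\qquad m_\delta=m+\frac{\log(1/\delta)}{\log D}.
\]
Our main result, Theorem~\ref{thm:main}, states that for every $d\ge1$ and $\delta\le1/8$,
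\begin{equation}\label{eq:rate}
R^*\asymp\sqrt{\frac{D(1+m_\delta)}{N}}\quad\text{if }N\ge 11D(1+m_\delta),\qquad\text{and}\qquad R^*\ge\frac1{100}\quad\text{otherwise}.
\end{equation}
Theorem~\ref{thm:sharp} refines this into $R^*\sim\sqrt{Dm_\delta/(N-Dm_\delta)}$. In high dimension, the confidence level $1-\delta$ thus costs exactly as much as $\log(1/\delta)/\log D$ outliers.

The estimator is a weighted mean $\sum_iw_iX_i/\sum_iw_i$ whose nonzero weights solve
\begin{equation}\label{eq:student}
w_i+\lambda\,\ell_i(w)=1,
\end{equation}
where $\ell_i(w)$ is the leverage of $X_i$ in the weighted sample and $\lambda$ is of order $1+m_\delta$. For non-degenerate data, this is the maximum likelihood estimator of location in the Student model with $N/\lambda-d$ degrees of freedom.

That estimator is classical. Its existence and uniqueness are studied in \cite{KT,DSW}, and its breakdown point in \cite{Maronna,DT}. Non-asymptotic results for the related scatter estimators are proved in \cite{RKN} under stronger distributional assumptions. The low breakdown point of these estimators, at most $1/(d+1)$, is usually counted against them; in the present problem it is the best possible. The idea of downweighting a few points until all leverages are small appears in \cite{DV,Cohen}, and the convex program that we use to build the weights is a variant of the one in \cite{Barthe,HM}. Our lower bounds use the simplex distributions of \cite{CC}. The new ingredients are a sharp deterministic inequality for the weights \eqref{eq:student} (Proposition~\ref{prop:key}) and a bound on the weighted second moment that turns $\log(1/\delta)$ into $\log(1/\delta)/\log D$ (Proposition~\ref{prop:moment}).

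Section~\ref{sec:finite} treats a benchmark problem without randomness, for which the estimator is exactly minimax. Section~\ref{sec:L2} contains the results under Assumption~\ref{ass:model} and the comparison with the Stahel-Donoho median of means. Section~\ref{sec:lower} is devoted to lower bounds. We list what is left open in Section~\ref{sec:conclusion}, and all proofs are in Section~\ref{sec:proofs}.

\paragraph{Notations.} We write $\norm{A}$ for the operator norm of a matrix, $A^+$ for its pseudo-inverse and $\preceq$ for the semidefinite order. The canonical basis of $\bR^d$ is $e_1,\dots,e_d$, and $e_0=0$. We set $x_+=\max(x,0)$. The symbols $\lesssim$ and $\asymp$ hide absolute constants. For $w\in\bR_+^N\setminus\{0\}$, we let $|w|=\sum_iw_i$, $w(\cO)=\sum_{i\in\cO}w_i$ and $\mu(w)=\sum_iw_iX_i/|w|$.

\section{The finite population case}\label{sec:finite}

In this section the points $X_1,\dots,X_N$ are arbitrary. Put $Y_i=(1,X_i)\in\bR^D$ and, for $w\in\bR_+^N$,
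\[
M(w)=\sum_{i=1}^Nw_iY_iY_i^\top,\qquad \ell_i(w)=w_i\,Y_i^\top M(w)^+Y_i .
\]
The leverages $\ell_i(w)$ sum to the rank of $M(w)$. They do not change when $w$ is multiplied by a positive constant, or when an affine bijection is applied to the data. By the Cauchy-Schwarz inequality, every affine function $f:\bR^d\to\bR$ satisfies
\begin{equation}\label{eq:lev}
w_if(X_i)^2\le\ell_i(w)\sum_{j=1}^Nw_jf(X_j)^2 .
\end{equation}

\begin{Definition}
Let $\lambda>0$. A nonzero vector $w\in[0,1]^N$ is \emph{$\lambda$-balanced} if $w_i+\lambda\ell_i(w)\le1$ for all $i\in[N]$.
\end{Definition}

\begin{Proposition}\label{prop:exist}
(a) If $0<D\lambda<N$, every dataset has a $\lambda$-balanced vector $w^*$ with $|w^*|\ge N-D\lambda$, whose nonzero entries solve \eqref{eq:student}.

(b) If $\lambda$ is a positive integer with $D\lambda+1<N$ and the data are rational, a deterministic algorithm finds a $\lambda$-balanced vector $w$ with $|w|\ge N-D\lambda-1$ in time polynomial in the length of the input.

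Both constructions give the same weights after an affine bijection is applied to the data.
\end{Proposition}

We write $\hat\mu_\lambda=\mu(w)$ for either construction. It is affine equivariant. In non-degenerate situations, $w^*$ has full support and $M(w^*)$ is invertible. Let then $V$ be the weighted covariance matrix and $\Delta_i=\norm{V^{-1/2}(X_i-\mu(w^*))}_2$. Since $Y_i^\top M(w^*)^{-1}Y_i=(1+\Delta_i^2)/|w^*|$ and $|w^*|=N-D\lambda$, equation \eqref{eq:student} becomes
\[
w_i^*=\frac{\nu-1}{\nu+\Delta_i^2},\qquad \nu=\frac N\lambda-d .
\]
These are the likelihood equations of the Student model with $\nu$ degrees of freedom \cite{KT}.

The next inequality says that the weighted mean is controlled by \emph{every} subsample that misses at most $\lambda$ points.

\begin{Proposition}\label{prop:key}
Let $w$ be $\lambda$-balanced and let $O\subset[N]$ satisfy $|O|\le\lambda$. Then $w_i\le|w|/(|w|+\lambda)$ for all $i$, and every affine function $f$ satisfies
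\[
|w|\,f(\mu(w))^2\ \le\ \frac{|w|+\lambda}{|w|}\sum_{i\notin O}w_if(X_i)^2\ \le\ \sum_{i\notin O}f(X_i)^2 .
\]
\end{Proposition}

It solves exactly the problem of recovering the mean of a fixed finite population after corruption.

\begin{Theorem}\label{thm:finite}
Let $m\ge1$ and $N>Dm$. Let $\tilde X_1,\dots,\tilde X_N$ be any points, with empirical mean $\tilde\mu$ and empirical covariance $\tilde\Sigma=N^{-1}\sum_i(\tilde X_i-\tilde\mu)(\tilde X_i-\tilde\mu)^\top$. Suppose that $X_i=\tilde X_i$ for all but at most $m$ indices. For $\lambda=m$, the estimator $\hat\mu=\mu(w^*)$ satisfies
\[
\inr{v,\hat\mu-\tilde\mu}^2\le\frac{Dm}{N-Dm}\;v^\top\tilde\Sigma v\qquad\text{for all }v\in\bR^d .
\]
No function of $(X_i)_{i\in[N]}$ has this property with a smaller constant. If $N\le Dm$, none has it with a finite constant.
\end{Theorem}

\section{The $L_2$ case}\label{sec:L2}

We now return to Assumption~\ref{ass:model}. Theorem~\ref{thm:finite} does not apply directly, because with only two moments $\tilde\Sigma$ can be much larger than $\Sigma$. Balanced weights correct this.

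\subsection{A one-sided bound on the weighted second moment}

\begin{Proposition}\label{prop:moment}
Grant Assumption~\ref{ass:model}. Let $\lambda>m$, $\delta\in(0,1)$ and $L=eN(D/\delta)^{1/(\lambda-m)}$. With probability at least $1-\delta$, all $\lambda$-balanced $w$ and all affine $f$ satisfy
\[
\sum_{i\in\cI}w_if(X_i)^2\le\frac{|w|}{|w|+\lambda}\,L\;\bE f(\tilde X_1)^2
\quad\text{and}\quad
\sum_{i=1}^Nw_if(X_i)^2\le\frac{\lambda L}{\lambda-m+w(\cO)}\;\bE f(\tilde X_1)^2 .
\]
\end{Proposition}

To make $L$ of order $N$ one would take $\lambda-m\asymp\log(D/\delta)$. The point of the next theorem is that we do not need this: $L$ may exceed $N$ by a power of $D$ without affecting the leading term.

\begin{Theorem}\label{thm:dev}
Grant Assumption~\ref{ass:model}. Let $\delta\in(0,1)$ and $\lambda>m$, and suppose that $s=D\lambda+1<N$. Put $\Lambda=(2D/\delta)^{1/(\lambda-m)}$. With probability at least $1-\delta$, every $\lambda$-balanced $w$ with $|w|\ge N-s$ satisfies both
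\begin{equation}\label{eq:dev}
\norm{\Sigma^{-1/2}(\mu(w)-\mu)}_2\le\sqrt{\frac{s}{N-s}}+\frac{\sqrt N}{N-s}\Big(4\sqrt d+16\sqrt{\Lambda\,(\lambda+\log(2/\delta))}\Big)
\end{equation}
and
\begin{equation}\label{eq:dev2}
1+\norm{\Sigma^{-1/2}(\mu(w)-\mu)}_2^2\le\frac{eN\Lambda}{N-s}.
\end{equation}
\end{Theorem}

\subsection{The minimax rate and the sharp constant}

Choosing $\lambda$ so that $\Lambda\le\sqrt D$ gives our main result.

\begin{Theorem}\label{thm:main}
Let $d\ge1$, $m\ge0$ and $0<\delta\le1/8$. Suppose that $N\ge11D(1+m_\delta)$, and take $\lambda=m+\lceil2\log(2D/\delta)/\log D\rceil$. Under Assumption~\ref{ass:model}, with probability at least $1-\delta$,
\[
\norm{\Sigma^{-1/2}(\hat\mu_\lambda-\mu)}_2\le100\sqrt{\frac{D(1+m_\delta)}{N}} .
\]
Conversely, for every $N\ge1$, and even for i.i.d.\ inliers,
\[
R^*\ge\frac1{30}\min\Big(1,\sqrt{\frac{D(1+m_\delta)}{N}}\Big).
\]
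\end{Theorem}

The theorem covers every value of the parameters for which an error below $1/100$ is possible at all. In particular, for $r<1/100$, the sample size needed for accuracy $r$ is of order $D(1+m_\delta)/r^2$. Compared with \eqref{eq:CC}, both the heavy-tail term of the squared error and the heavy-tail requirement on $N$ are divided by $\log d$. For example, without outliers, the rate $\sqrt{d/N}$ holds with probability $1-D^{-10}$ as soon as $N\gtrsim d$.

The leading term of \eqref{eq:dev} also has the right constant, all the way to the breakdown point.

\begin{Theorem}\label{thm:sharp}
(a) Along any sequence of parameters such that $d\to\infty$, $\delta\to0$, $m_\delta\to\infty$ and $\limsup Dm_\delta/N<1$,
\[
R^*=(1+o(1))\sqrt{\frac{Dm_\delta}{N-Dm_\delta}} .
\]
(b) Fix $d\ge1$ and $\delta<1/D$, and let $N\to\infty$ with $m/N\to\eta$. Then $R^*\to\sqrt{D\eta/(1-D\eta)}$ if $\eta<1/D$, and $R^*\to\infty$ otherwise.

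The upper bounds are attained by $\hat\mu_\lambda$ for suitable integers $\lambda$.
\end{Theorem}

In the setting of (b), the previous upper bound had an unspecified constant and required $\eta\le1/(6d)$, and the previous lower bound was $\frac12\sqrt{d\eta/(1-d\eta)}$ \cite{CC}. The condition on $\delta$ cannot be removed, since an observation drawn at random has a finite radius whenever $\delta>m/N$.

\subsection{The $L_2$ case under the quantile condition}

Under the extra condition of \cite{DL}, the subgaussian rate is available and is better than \eqref{eq:rate}. One can have both without knowing whether the condition holds. Let $K$ divide $N$ and let $\bar X_1,\dots,\bar X_K$ be the means over $K$ fixed blocks of equal size. Following \cite{DL}, set
\[
MOMAD_K(v)=\Med_k\big|\inr{\bar X_k,v}-\Med_j\inr{\bar X_j,v}\big|,\qquad
SDO_K(x)=\sup_{v\in\bR^d}\frac{|\inr{x,v}-\Med_k\inr{\bar X_k,v}|}{MOMAD_K(v)},
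\]
with $0/0=0$. The function $SDO_K$ takes values in $[0,\infty]$ and is lower semicontinuous and coercive, so it has a minimizer $\hat\mu^{SDO}$. Put
\[
r_1=\big(2+4\,SDO_K(\hat\mu^{SDO})\big)\sqrt{K/N}.
\]
Let $r_0=100\sqrt{D(1+m_\delta)/N}$ if $N\ge11D(1+m_\delta)$, and $r_0=\infty$ otherwise. Both numbers are known to the statistician. Define $\check\mu=\hat\mu^{SDO}$ if $r_1\le r_0$. Otherwise let $\check\mu$ be the estimator of Theorem~\ref{thm:main}.

\begin{Proposition}\label{prop:hybrid}
Grant Assumption~\ref{ass:model}, and let $\delta\le1/8$ and $K\ge C(d+m+\log(1/\delta))$ for a large enough absolute constant $C$. With probability at least $1-2\delta$, the following two statements hold. First, $\norm{\Sigma^{-1/2}(\check\mu-\mu)}_2\le\min(r_0,r_1)$. Second, $r_1\le(2+8/\varphi)\sqrt{K/N}$ for every $\varphi>0$ such that
\begin{equation}\label{eq:momad}
MOMAD_K(v)\ge\varphi\sqrt{K/N}\,\norm{\Sigma^{1/2}v}_2\qquad\text{for all }v\in\bR^d.
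\end{equation}
\end{Proposition}

Under the hypotheses of \cite[Theorem~2]{DL}, their Proposition~2 gives \eqref{eq:momad} with $\varphi$ equal to their constant $\varphi_l(\eps)$, with probability at least $1-\exp(-c\eps^2K)$. So $\check\mu$ has their rate $\sqrt{K/N}$ when their condition holds, and the minimax rate \eqref{eq:rate} in any case.

\section{Study of the lower bounds}\label{sec:lower}

As in \cite{CC}, we use i.i.d.\ laws on the vertices $e_0,\dots,e_d$ of a simplex. If a vertex is seen only a few times, it may have been planted by the adversary, or it may be a very rare value that happened to be drawn. In either case the variance in its direction may be tiny, so the estimator has to ignore it. Ignoring $d$ vertices creates a bias. The next proposition treats the two explanations together, which is what produces the sum $m_\delta$.

\begin{Proposition}\label{prop:lower}
Let $p'\ge0$ and $p''>0$ satisfy $p=p'+p''<1/d$. Let $\xi,\eps\in(0,1)$ and $n\in[0,\infty)$, and put
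\[
\gamma=\delta\xi^{-n}+\bP[\Bin(N,p')>m]+\bP[\Bin(N,p'')>n],\qquad x=(1-\eps)dp .
\]
If $\delta+\gamma/\eps<1$, then
\[
R^*\ge\frac{1-\xi}{1+\sqrt{\xi d/(1-x)}}\,\sqrt{\frac{x}{1-x}} .
\]
\end{Proposition}

The restriction on $N$ in \eqref{eq:rate} is not an artifact of the proof. Beyond it, the radius grows exponentially in $\log(1/\delta)$. A transition of the same kind was found for the $\ell_\infty$ norm in \cite{ACHLZ}.

\begin{Proposition}\label{prop:large}
If $\delta<1/(4D)$, then $2+D(R^*)^2\ge(4D\delta)^{-1/n}$, where $n=6N/D+\log_2(2D)$. If $N\ge8D(m+1)$, then $(R^*)^2\le7(2D/\delta)^{3D/N}$. Consequently, if $N\ge8D(m+1+\log D)$ and $\log(1/\delta)\ge C(N/D)\log D$ for a large enough absolute constant $C$, then
\[
\log R^*\asymp\frac{D\log(1/\delta)}{N}.
\]
\end{Proposition}

\section{Conclusion}\label{sec:conclusion}

With only two moments, the difficulty of mean estimation in Mahalanobis norm is governed by the single number $(d+1)m_\delta/N$, and the Student likelihood is optimal for this problem.

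Some questions are not settled here. a) When $N<11D(1+m_\delta)$, so that $R^*\ge1/100$, we do not determine $R^*$ up to a constant factor in general. Theorem~\ref{thm:sharp} covers a part of this range, and Proposition~\ref{prop:large} gives only the order of $\log R^*$ in another part. b) For fixed $d$ and $m=0$, we have the order of $R^*$ but not its sharp constant as $\delta\to0$. c) The hybrid estimator $\check\mu$ uses the Stahel-Donoho outlyingness, and we do not know how to compute it in polynomial time.

\section{Proofs}\label{sec:proofs}

Besides symmetrization and contraction \cite[Chapter~11]{BLM}, the upper bounds use two concentration inequalities.

The first is the matrix Chernoff bound \cite[Theorem~1.1]{Tropp}. Let $Z_1,\dots,Z_N$ be independent $D\times D$ matrices with $0\preceq Z_i\preceq bI$ and $\sum_i\bE Z_i\preceq NI$. Then, for $x\ge N$,
\begin{equation}\label{eq:chernoff}
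\bP\Big[\Big\|\sum_iZ_i\Big\|\ge x\Big]\le D\,(eN/x)^{x/b}.
\end{equation}

The second is the Klein-Rio form of Talagrand's inequality \cite[Theorem~1.1]{KR}. Let $Z=\sup_v\sum_ig_{i,v}(\tilde X_i)$, where $v$ ranges over a countable set, the $\tilde X_i$ are independent, each summand is centered and bounded by $b$ in absolute value, and the sum has variance at most $V$ for every $v$. Then $\bP[Z\ge\bE Z+x]\le\exp(-x^2/(2V+4b\bE Z+3bx))$. Hence, with probability at least $1-e^{-t}$,
\begin{equation}\label{eq:KR}
Z\le2\,\bE Z+\sqrt{2Vt}+4bt .
\end{equation}

Whenever we prove an upper bound under Assumption~\ref{ass:model}, we use affine invariance to assume that $\mu=0$ and $\Sigma=I$. The vectors $\tilde Y_i=(1,\tilde X_i)$ then satisfy $\bE\tilde Y_i\tilde Y_i^\top=I$.

\subsection{Proof of Proposition~\ref{prop:exist}: construction of the weights}

\paragraph{Part (a).} For $H\subset[N]$, let $\rk(H)$ be the dimension of the span of $(Y_i)_{i\in H}$, and let $F(H)=|H|-\lambda\rk(H)$. This function is supermodular, so its maximizers are stable under intersection. Let $S$ be the smallest one. Then $F(S)\ge F([N])\ge N-D\lambda>0$, so $S$ is not empty, and
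\[
\beta_0=\min_{H\subsetneq S}\big(F(S)-F(H)\big)>0 .
\]
Call $B\subset S$ a basis if $|B|=\rk(B)=\rk(S)$, and let $G_B>0$ be the Gram determinant of $(Y_i)_{i\in B}$. For $u\in\bR^S$, let $e^u$ be the vector with entries $e^{u_i}$ on $S$ and $0$ elsewhere. Define
\[
Q(u)=\sum_{B\text{ basis}}G_B\exp\Big(\sum_{i\in B}u_i\Big),\qquad
\Phi(u)=\sum_{i\in S}(e^{u_i}-u_i)+\lambda\log Q(u).
\]
The function $\Phi$ is strictly convex. By the Cauchy-Binet formula, $Q(u)$ is the determinant of the restriction of $M(e^u)$ to the span of $(Y_i)_{i\in S}$. Therefore $\partial_i\Phi(u)=e^{u_i}-1+\lambda\ell_i(e^u)$.

Let $u\in(-\infty,0]^S$, and put $H_x=\{i\in S:u_i\ge-x\}$ for $x\ge0$. Choosing vectors greedily in decreasing order of $u_i$ gives a basis $B$ with $|B\cap H_x|=\rk(H_x)$ for all $x$. With $G=\min_BG_B$, we obtain
\[
\Phi(u)-\lambda\log G\ \ge\ -\sum_{i\in S}u_i+\lambda\sum_{i\in B}u_i
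=\int_0^\infty\big(F(S)-F(H_x)\big)\,dx\ \ge\ \beta_0\norm{u}_\infty .
\]
So $\Phi$ has a minimizer $u^*$ on $(-\infty,0]^S$, and comparison with $u=0$ gives
\begin{equation}\label{eq:bits}
\beta_0\norm{u^*}_\infty\le N+\lambda\log(Q(0)/G).
\end{equation}
When $u_i=0$ we have $\partial_i\Phi(u)=\lambda\ell_i(e^u)>0$. Hence all entries of $u^*$ are negative and $\nabla\Phi(u^*)=0$. Thus $w^*=e^{u^*}$ solves \eqref{eq:student} on $S$, and summing these equations gives $|w^*|=F(S)\ge N-D\lambda$. By strict convexity, $w^*$ is the only solution with support $S$. Since ranks and leverages are affine invariant, so is $w^*$.

\paragraph{Part (b).} Let $\beta=1-1/N$ and $\lambda'=\lambda/\beta$, so that $D\lambda'<N$. Let $F$, $S$ and $w^*=e^{u^*}$ be as in part (a) for the parameter $\lambda'$. The values of $F$ are multiples of $1/(N-1)$. Hence $\beta_0\ge1/N$, and $S$ is the unique minimizer of the submodular function $H\mapsto|H|/N^2-F(H)$. It can therefore be found in polynomial time \cite{GLS}. The algorithm is the following.
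\begin{quote}
Start from the indicator vector $w$ of $S$. As long as $w$ is not $\lambda$-balanced, multiply by $\beta$ all entries $w_i$ such that $w_i+\lambda\ell_i(w)>1$.
\end{quote}
It uses the data only through ranks and leverages, so it is affine invariant.

We claim that $w\ge w^\circ:=\beta w^*$ entrywise throughout. This holds at the start. If it holds at some step, then $M(w)\succeq M(w^\circ)$ and these matrices have the same range. For an entry $i\in S$ that is about to be reduced,
\[
1<w_i\big(1+\lambda Y_i^\top M(w)^+Y_i\big)\le w_i\big(1+\lambda Y_i^\top M(w^\circ)^+Y_i\big)
=\frac{w_i}{w_i^\circ}\big(\beta w_i^*+\lambda\ell_i(w^*)\big)=\frac{\beta w_i}{w_i^\circ},
\]
which proves the claim. Each entry is thus reduced at most $1+N\norm{u^*}_\infty$ times, and the output satisfies $|w|\ge\beta(N-D\lambda')=N-1-D\lambda$.

After clearing denominators we may assume that the $Y_i$ have integer coordinates. Then $G\ge1$ and $Q(0)\le(\sum_i\norm{Y_i}_2^2)^D$, so \eqref{eq:bits} bounds $\norm{u^*}_\infty$ by a polynomial in the input length. The number of steps and the bit length of the weights are therefore polynomial. Each step is exact linear algebra over the rationals.\qed

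\subsection{Proofs of Proposition~\ref{prop:key} and Theorem~\ref{thm:finite}}

\paragraph{Proof of Proposition~\ref{prop:key}.} Write $W=|w|$, $p_i=w_i/W$, $a=f(\mu(w))=\sum_ip_if(X_i)$, and let $b\ge0$ be given by $b^2=\sum_ip_i(f(X_i)-a)^2$. Put $g=(f-a)/b$ if $b>0$ and $g=0$ otherwise, and let $g_i=g(X_i)$. Then $\sum_ip_ig_i=0$, and $f(X_i)=a+bg_i$ whenever $p_i>0$. Applying \eqref{eq:lev} to the affine function $1+g_ig$ gives $\ell_i(w)\ge p_i(1+g_i^2)$. Since $w$ is balanced,
\begin{equation}\label{eq:pointwise}
p_i\,(W+\lambda+\lambda g_i^2)\le1\qquad\text{for all }i.
\end{equation}
In particular $w_i\le W/(W+\lambda)$, which gives the second inequality of the proposition.

Let $\pi=\sum_{i\in O}p_i$ and $\theta=\sum_{i\in O}p_ig_i^2$. Summing \eqref{eq:pointwise} over $O$ and using $|O|\le\lambda$ yields
\[
(W+\lambda)\,\pi\le\lambda(1-\theta).
\]
If $\theta\ge1$, this forces $\pi=0$ and hence $\theta=0$, which is absurd. So $\theta<1$. Moreover $|\sum_{i\notin O}p_ig_i|=|\sum_{i\in O}p_ig_i|\le\sqrt{\pi\theta}$. Expanding the square and then minimizing over $b$, we get
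\[
\sum_{i\notin O}p_if(X_i)^2\ge a^2(1-\pi)-2|a|b\sqrt{\pi\theta}+b^2(1-\theta)
\ge a^2\Big(1-\frac{\pi}{1-\theta}\Big)\ge a^2\frac{W}{W+\lambda}.
\]
Multiplying by $W+\lambda$ gives the first inequality.\qed

\paragraph{Proof of Theorem~\ref{thm:finite}.} Let $W=N-Dm\le|w^*|$ and $x=\inr{v,\hat\mu-\tilde\mu}$. Apply Proposition~\ref{prop:key} to $f=c+\inr{v,\cdot-\tilde\mu}$, with $O$ the set of modified indices. We obtain
\[
W(c+x)^2\le\sum_{i=1}^Nf(\tilde X_i)^2=N(c^2+v^\top\tilde\Sigma v).
\]
The choice $c=Wx/(N-W)$ gives $x^2\le\frac{N-W}{W}v^\top\tilde\Sigma v$, which is the upper bound.

For the converse, suppose that we observe $m$ copies of each of $e_1,\dots,e_d$ and $N-dm$ copies of $0$. The copies of $e_j$ may all have been zeros originally. In that case the $j$-th coordinate has mean and variance $0$, so any finite constant forces $\hat\mu_j=0$. Hence $\hat\mu=0$. It is also possible that $m$ of the zeros were originally equal to $e_1$. Then, for $v=(1,\dots,1)$, the values $\inr{v,\tilde X_i}$ have mean $\alpha=Dm/N$ and variance $\alpha(1-\alpha)$. So the constant is at least $\alpha/(1-\alpha)$.

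If $N\le Dm$, place at most $m$ observations at each of $e_0,\dots,e_d$. The same argument forces all $D$ barycentric coordinates of $\hat\mu$ to vanish, although they sum to $1$.\qed

\subsection{Proof of Proposition~\ref{prop:moment}: the weighted second moment}

Let $k=\lambda-m$ and
\[
Z_i=\min\Big(1,\frac{L}{k\norm{\tilde Y_i}_2^2}\Big)\tilde Y_i\tilde Y_i^\top .
\]
By \eqref{eq:chernoff} with $b=L/k$, we have $\norm{\sum_iZ_i}<L$ with probability at least $1-D(eN/L)^k=1-\delta$. We work on this event.

Let $w$ be $\lambda$-balanced and put $A=\sum_{i\in\cI}w_i\tilde Y_i\tilde Y_i^\top$. Since $\sum_{i\in\cO}\ell_i(w)\le(m-w(\cO))/\lambda$, inequality \eqref{eq:lev} gives $M(w)-A\preceq\frac{m-w(\cO)}{\lambda}M(w)$. Equivalently,
\begin{equation}\label{eq:MA}
M(w)\preceq\frac{\lambda}{k+w(\cO)}\,A .
\end{equation}
Using \eqref{eq:lev} again, with $\ell_i(w)\le1/\lambda$, every $i\in\cI$ satisfies
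\[
w_i\norm{\tilde Y_i}_2^2\le\norm{M(w)}/\lambda\le\norm{A}/k .
\]
Suppose that $\norm{A}\ge L|w|/(|w|+\lambda)$, and set $w_i'=w_iL/\norm{A}$ for $i\in\cI$. Then $w_i'\le1$ by Proposition~\ref{prop:key}, and $w_i'\norm{\tilde Y_i}_2^2\le L/k$. Thus $\sum_iZ_i\succeq LA/\norm{A}$, which contradicts $\norm{\sum_iZ_i}<L$. Hence $\norm{A}<L|w|/(|w|+\lambda)$. This is the first claim, and the second follows from \eqref{eq:MA}.\qed

\subsection{Proofs of the upper bounds}

\paragraph{Proof of Theorem~\ref{thm:dev}.} Put $W=N-s$, $t=\log(2/\delta)$, $k=\lambda-m$ and $L=eN\Lambda$. We work on the event of Proposition~\ref{prop:moment} at level $\delta/2$. Multiplying $w$ by a constant in $(0,1]$ keeps it balanced and does not change $\mu(w)$, so we may assume that $|w|=W$.

Propositions~\ref{prop:key} and \ref{prop:moment} give $Wf(\mu(w))^2\le L\,\bE f(\tilde X_1)^2$ for every affine $f$. Taking $f=1+\inr{\mu(w),\cdot}$ proves \eqref{eq:dev2}.

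We turn to \eqref{eq:dev}. As in the analysis of trimmed means \cite{LM21}, we compare the estimator with a clipped empirical mean. Define
\[
a=\frac{W-s}{2\sqrt{Ws}},\qquad \rho=(-a)_++\sqrt{L/t},\qquad \phi(z)=\min\big(\max(z,-a),\rho\big).
\]
Since $\Lambda\ge e^{t/k}\ge t/s$, we have $a_+\le\frac12\sqrt{N/s}\le\sqrt{L/t}$. So $\phi$ is $1$-Lipschitz and its range has length $\rho+a\le2\sqrt{L/t}$. Let $v$ be a unit vector and $z_i=\inr{v,\tilde X_i}$.

\emph{The clipped sum.} We have $\bE\phi(z_i)\le\bE\max(z_i,-a)=\frac12(\bE|z_i+a|-a)\le\frac12(\sqrt{1+a^2}-a)=\frac12\sqrt{s/W}$. Let
\[
Z=\sup_{\norm{v}_2=1}\sum_{i=1}^N\big(\phi(z_i)-\bE\phi(z_i)\big).
\]
By continuity, the supremum may be taken over a countable set. Symmetrization and contraction give $\bE Z\le2\sqrt{Nd}$, and each $\phi(z_i)$ has variance at most $1$. By \eqref{eq:KR}, with probability at least $1-\delta/2$, for all unit vectors $v$,
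\begin{equation}\label{eq:clipped}
\sum_{i=1}^N\phi(z_i)\le\frac N2\sqrt{\frac sW}+4\sqrt{Nd}+\sqrt{2Nt}+8\sqrt{Lt}.
\end{equation}
We work on this event as well.

\emph{The inliers.} For $\omega\in[0,1]$, the number $\omega\min(z,\rho)-(1-\omega)a$ is a convex combination of two numbers that are at most $\phi(z)$. Also $(z-\rho)_+\le z^2/(4\rho)$. Hence
\[
\omega z\le\phi(z)+a(1-\omega)+\frac{\omega z^2}{4\rho}.
\]
Apply this to $z=z_i$, with $\omega=w_i$ for $i\in\cI$ and $\omega=0$ for $i\in\cO$, and sum over $i$. Proposition~\ref{prop:moment} gives $\sum_{i\in\cI}w_iz_i^2\le L$, and $a\,w(\cO)\le a_+m\le\frac12\sqrt{N\lambda}$. Therefore
\begin{equation}\label{eq:inliers}
\sum_{i\in\cI}w_iz_i\le\sum_{i=1}^N\phi(z_i)+a\big(s+w(\cO)\big)+\frac{L}{4\rho}
\le\sum_{i=1}^N\phi(z_i)+as+\frac12\sqrt{N\lambda}+\frac14\sqrt{Lt}.
\end{equation}

\emph{The outliers.} By the Cauchy-Schwarz inequality and Proposition~\ref{prop:moment},
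\begin{equation}\label{eq:outliers}
\sum_{i\in\cO}w_i\inr{v,X_i}\le\sqrt{w(\cO)\,\frac{\lambda L}{k+w(\cO)}}\le\sqrt{\lambda L}.
\end{equation}

Our choice of $a$ gives $as+\frac N2\sqrt{s/W}=\sqrt{sW}$. Combining \eqref{eq:clipped}, \eqref{eq:inliers} and \eqref{eq:outliers}, and using $L\ge2N$, we get
\[
W\inr{v,\mu(w)}\le\sqrt{sW}+4\sqrt{Nd}+\tfrac{37}{4}\sqrt{Lt}+\tfrac32\sqrt{L\lambda}
\le\sqrt{sW}+4\sqrt{Nd}+16\sqrt{N\Lambda(\lambda+t)} .
\]
It remains to take the supremum over $v$ and divide by $W$.\qed

\paragraph{Proof of the upper bound in Theorem~\ref{thm:main}.} We have $\lambda\le m+5+2\log(1/\delta)/\log D\le5(1+m_\delta)$. Hence $s\le N/2$, and also $s\le\frac32D\lambda$. The choice of $\lambda$ gives $\Lambda\le\sqrt D$ and $\log(2/\delta)\le\lambda\log\sqrt D$, so that
\[
\Lambda\big(\lambda+\log(2/\delta)\big)\le\lambda\sqrt D\,(1+\log\sqrt D)\le D\lambda .
\]
The right-hand side of \eqref{eq:dev} is therefore at most $(\sqrt3+40)\sqrt{D\lambda/N}\le100\sqrt{D(1+m_\delta)/N}$.\qed

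\paragraph{Proof of the upper bounds in Theorem~\ref{thm:sharp}.} (a) Fix $\eps>0$ such that $(1+\eps)\limsup Dm_\delta/N<1$, and take $\lambda=m+\lceil(1+\eps)\log(2D/\delta)/\log D\rceil$. Then $m_\delta\le\lambda\le(1+\eps+o(1))m_\delta$, and $(N-s)/N$ stays bounded away from $0$. Moreover $d=o(D\lambda)$ and
\[
\Lambda\big(\lambda+\log(2/\delta)\big)\le D^{1/(1+\eps)}(1+\log D)\,\lambda=o(D\lambda).
\]
So the right-hand side of \eqref{eq:dev} is $(1+o(1))\sqrt{D\lambda/(N-D\lambda)}$. Now let $\eps\to0$.

(b) Let $\eta<1/D$ and $\lambda=m+\lceil N^{2/3}\rceil$. Put $B=\{i:\norm{\tilde Y_i}_2^2>\sqrt N\}$ and $A=\sum_{i\notin B}\tilde Y_i\tilde Y_i^\top$. Then $\bE|B|\le D\sqrt N$, $\bE A\preceq NI$ and $\bE\norm{A-\bE A}_F^2\le DN^{3/2}$, where $\norm{\cdot}_F$ is the Frobenius norm. By Markov's inequality, with probability at least $1-2DN^{-1/10}$, we have $|B|\le N^{2/3}$ and $\norm{A}\le N+N^{4/5}$. On this event, Proposition~\ref{prop:key} with $O=\cO\cup B$ and $f=1+\inr{\hat\mu_\lambda,\cdot}$ gives
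\[
(N-D\lambda-1)\big(1+\norm{\hat\mu_\lambda}_2^2\big)\le N+N^{4/5}.
\]
Hence $\limsup(R^*)^2\le(1-D\eta)^{-1}-1$.\qed

\paragraph{Proof of Proposition~\ref{prop:hybrid}.} The first step is the argument of \cite[Section~7]{DL}. Put $\tau=\sqrt{K/N}$. For a unit vector $v$, the projection on $v$ of an uncorrupted block mean lies outside $[-2\tau,2\tau]$ with probability at most $1/4$. We use the Vapnik-Chervonenkis inequality for half-spaces, as stated there. With probability at least $1-\delta$, for all unit $v$, the proportion of blocks with $|\inr{\bar X_k,v}|>2\tau$ is at most
\[
\frac14+2C_0\Big(\sqrt{\frac DK}+\sqrt{\frac{\log(1/\delta)}K}\Big)+\frac mK<\frac12 ,
\]
where $C_0$ is an absolute constant. On this event, $|\Med_k\inr{\bar X_k,v}|\le2\tau$ and $MOMAD_K(v)\le4\tau$. Thus $\norm{x}_2\le(2+4\,SDO_K(x))\tau$ for every $x$, and in particular $\norm{\hat\mu^{SDO}}_2\le r_1$. Together with Theorem~\ref{thm:main}, this proves the first statement. On the same event, \eqref{eq:momad} gives $SDO_K(\hat\mu^{SDO})\le SDO_K(0)\le2/\varphi$, which proves the second.\qed

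\subsection{Proofs of the lower bounds}

In this subsection, $\hat\mu$ is an estimator that achieves a finite radius $r$ with probability $1-\delta$. When it succeeds, $|f(\hat\mu)-\bE f(\tilde X_1)|\le r\sqrt{\mathrm{Var}f(\tilde X_1)}$ for every affine $f$. All the laws below charge each of $e_0,\dots,e_d$, so their covariance matrices are invertible. Events may depend on the internal randomness of $\hat\mu$.

\paragraph{Proof of Proposition~\ref{prop:lower}.} Let $P$ give mass $p$ to each of $e_1,\dots,e_d$ and mass $p_0=1-dp$ to $0$. Fix $j\in[d]$. Let $P_j'$ and $P_j$ be obtained from $P$ by lowering the mass of $e_j$ to $p''$ and to $\xi p''$ respectively, and moving the surplus to $0$.

Consider the following adversary. It marks each observation equal to $0$ independently with probability $p'/(p_0+p')$. If there are at most $m$ marks, it moves the marked points to $e_j$. Otherwise it does nothing.

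If the inliers have law $P_j'$, moving all marked points produces a sample of law $P^{\otimes N}$. The number of marks is then $\Bin(N,p')$, and the number $N_j$ of inliers at $e_j$ is $\Bin(N,p'')$. Moreover the density of $P_j^{\otimes N}$ with respect to $(P_j')^{\otimes N}$ is at least $\xi^{N_j}$. So, if the inliers have law $P_j$, any event $E$ has probability at least
\[
\xi^n\Big(P^{\otimes N}(E)-\bP[\Bin(N,p')>m]-\bP[\Bin(N,p'')>n]\Big)
\]
for the corrupted sample. Under $P_j$, the $j$-th coordinate has mean and variance at most $\xi p$. Success therefore implies $\hat\mu_j\le h:=\xi p+r\sqrt{\xi p}$. Taking $E=\{\hat\mu_j>h\}$, we conclude that $P^{\otimes N}(\hat\mu_j>h)\le\gamma$ for every $j\in[d]$.

Now let the inliers have law $P$, with no corruption, and let $J=\{j\in[d]:\hat\mu_j\le h\}$. By Markov's inequality, $|J|\ge(1-\eps)d$ with probability at least $1-\gamma/\eps$. Since $\delta+\gamma/\eps<1$, there is an outcome on which this holds and $\hat\mu$ succeeds. Fix it, and put $y=|J|p\in[x,1)$. Under $P$, the sum of the coordinates in $J$ has mean $y$ and variance $y(1-y)$. Hence $y(1-h/p)\le r\sqrt{y(1-y)}$, and so
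\[
1-\xi-r\sqrt{\xi/p}\le r\sqrt{(1-y)/y}\le r\sqrt{(1-x)/x}.
\]
Solving for $r$ and using $x/p\le d$ gives the result.\qed

\paragraph{Proof of the lower bound in Theorem~\ref{thm:main}.} We apply Proposition~\ref{prop:lower} with
\[
\eps=\frac12,\quad \xi=\frac1{4D},\quad n=\frac{\log(1/(8\delta))}{\log(4D)},\quad
p'=\min\Big(\frac m{8N},\frac1{4D}\Big),\quad p''=\min\Big(\frac{\max(n,1)}{8N},\frac1{4D}\Big).
\]
The first term of $\gamma$ equals $1/8$, and the other two are at most $1/8$ by Markov's inequality. So $\delta+\gamma/\eps\le7/8$. Also $x=dp/2\in[Dp/4,1/4]$, $\xi\le1/8$ and $\xi d/(1-x)\le1/3$. We obtain $R^*\ge0.55\sqrt x\ge0.275\sqrt{Dp}$.

Since $8\le 4D\le D^3$, we have $1+\log(1/\delta)/\log D\le3n+4\le7\max(n,1)$. Thus $Dp\ge\min\big(D(1+m_\delta)/(56N),1/4\big)$, and $0.275/\sqrt{56}>1/30$.\qed

\paragraph{Proof of the lower bounds in Theorem~\ref{thm:sharp}.} (a) Fix $\eps\in(0,1/2)$. We apply Proposition~\ref{prop:lower} with
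\[
\xi=\frac{\eps^2}{D},\qquad n=\frac{\log(\eps/(4\delta))}{\log(1/\xi)},\qquad
Np'=(m-\eps m_\delta)_+,\qquad Np''=\max\Big(n-\eps m_\delta,\frac\eps8\Big).
\]
As $d\to\infty$ and $\delta\to0$, we have $n>0$ eventually and $n\sim\log(1/\delta)/\log D$. Hence
\[
(1-2\eps-o(1))\,m_\delta\le Np\le(1+o(1))\,m_\delta ,
\]
and $1-dp$ stays above a positive constant that does not depend on $\eps$.

The first term of $\gamma$ is $\eps/4$. By Chebyshev's inequality, the second is at most $m/(\eps m_\delta)^2=o(1)$. The third is at most $n/(\eps m_\delta)^2=o(1)$ if $Np''=n-\eps m_\delta$, and at most $Np''=\eps/8$ otherwise. So $\delta+\gamma/\eps<1$ eventually. Since $\xi d\le\eps^2$, we obtain
\[
R^*\ge(1-O(\eps)-o(1))\sqrt{Dm_\delta/(N-Dm_\delta)},
\]
and we let $\eps\to0$.

(b) We may assume that $\eta>0$. Fix $0<\zeta<p<\min(\eta,1/D)$, and let $P$ be as in the proof of Proposition~\ref{prop:lower}. For $j\in[d]$, let $P_j$ be obtained from $P$ by moving mass $p-\zeta$ from $e_j$ to $0$. Let $P_0$ be obtained by moving mass $p$ from $0$ to $e_1$. Each of these $D$ laws is within total variation distance $p$ of $P$. By coupling, the adversary can turn a sample from any of them into a sample from $P$, except with probability $\kappa_N=\bP[\Bin(N,p)>m]\to0$.

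Take $N$ so large that $D(\delta+\kappa_N)<1$; this condition does not involve $\zeta$. By a union bound under $P^{\otimes N}$, some value of $\hat\mu$ is a success for all of $P_0,\dots,P_d$ at once. For this value, $\hat\mu_j\le\zeta+r\sqrt\zeta$ for all $j\in[d]$. Under $P_0$, the sum of the coordinates has mean $Dp$ and variance $Dp(1-Dp)$. Therefore
\[
Dp-d(\zeta+r\sqrt\zeta)\le r\sqrt{Dp(1-Dp)} .
\]
Letting $\zeta\to0$ gives $R^*\ge\sqrt{Dp/(1-Dp)}$ for all large $N$. Finally let $p\uparrow\min(\eta,1/D)$.\qed

\paragraph{Proof of Proposition~\ref{prop:large}.} Let $P$ be uniform on $e_0,\dots,e_d$, and let $q_0,\dots,q_d$ be the barycentric coordinates of $\hat\mu$. They sum to $1$, so $P^{\otimes N}(q_j\ge1/D)\ge1/D$ for some $j$. By the Chernoff bound, the number $N_j$ of observations at $e_j$ exceeds $n$ with probability at most $(eN/(Dn))^n\le2^{-n}\le1/(2D)$.

Put $\xi=(4D\delta)^{1/n}<1$. Let $P_j$ be obtained from $P$ by lowering the mass of $e_j$ to $\xi/D$ and moving the surplus to another vertex. The likelihood ratio is at least $\xi^{N_j}$, so
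\[
P_j^{\otimes N}(q_j\ge1/D)\ge\frac{\xi^n}{2D}>\delta .
\]
Hence there is an outcome with $q_j\ge1/D$ on which $\hat\mu$ succeeds for $P_j$. This gives $(1-\xi)/D\le r\sqrt{\xi/D}$, and so $Dr^2\ge1/\xi-2$.

For the upper bound, take $\lambda=\lfloor N/(2D)\rfloor$. Then $\lambda-m\ge3N/(8D)$ and $N-s\ge N/2-1\ge7N/16$, and we apply \eqref{eq:dev2}.

Under the last hypotheses of the proposition, $n\le7N/D$ and $\log(4D)\le\frac12\log(1/\delta)$. The first bound then gives $\log(2+D(R^*)^2)\ge D\log(1/\delta)/(14N)\ge(C/14)\log D$. For $C$ large enough, this implies $\log R^*\gtrsim D\log(1/\delta)/N$. The second bound gives the reverse inequality.\qed

\end{document}
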